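# Exact control of particle clustering by polymers at high concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Lyapunov exponents of heavy and light particles in a randomly forced Oldroyd-B fluid, in the limit of high polymer concentration and at arbitrary Reynolds and Weissenberg numbers. The calculation starts from the nonlinear equations at any fixed spectral resolution and uses no closure. The Lyapunov dimension is an explicit function of one parameter. With helical forcing, the polymer relaxation time alone takes the particles from a space-filling state to coalescence, while their Stokes number stays the same and is vanishingly small.

---

Drops, grains and bubbles do not stay evenly spread in a stirred fluid. Their inertia makes them slip relative to the flow, and the slip is compressible even when the flow is not [1]. They gather on fractal sets [2], which affects collision rates in clouds and in industrial suspensions. In many of these suspensions the carrier is a polymer solution.

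De Lillo, Boffetta and Musacchio [3] found in simulations of the Oldroyd-B model that polymers can strengthen or weaken clustering. They also found that the effect is roughly absorbed by a Stokes number built on the Lyapunov exponent of tracers. Later work has measured clustering in polymeric turbulence [4] and simulated it in channels [5] and in elastic turbulence [6]. On the analytical side, Fouxon [7] expressed a small dimension deficit through Lagrangian statistics of the flow, which must be supplied from elsewhere. Transport by weak random waves was treated perturbatively in [8,9]. To our knowledge, the dimension has not been calculated from the equations of a polymer solution.

Here we do this calculation for the model of [3], keeping the particle and the forcing fixed and letting the concentration grow. We obtain all the leading Lyapunov exponents in closed form, with no restriction to weak clustering. Polymers turn out to be able to produce every dimension between 1 and 3, and also a negative first exponent, for which neighbouring particles merge. The rescaling proposed in [3] therefore cannot hold at all concentrations.

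The particles obey

$$
\dot{\mathbf x}=\mathbf v,\qquad \dot{\mathbf v}=-\frac{\mathbf v-\mathbf u}{\tau_S}+\beta\frac{d\mathbf u}{dt},\tag{1}
$$

where $d/dt$ follows the particle, and $\beta<1$ for heavy particles and $\beta>1$ for light ones. As in [3], the drag involves the total viscosity $\nu(1+\gamma)$, with $\gamma$ proportional to the polymer concentration. Hence $\tau_S=\tau_N/(1+\gamma)$, where $\tau_N$ is the Stokes time in the pure solvent.

The fluid fills a periodic cube of side $2\pi$ and has zero mean velocity. Set $\alpha=2/\tau_p$, with $\tau_p$ the polymer relaxation time, and $c^2=\nu\gamma\alpha$. The velocity and the conformation tensor satisfy

$$
\partial_t\mathbf u+P\Pi(\mathbf u\cdot\nabla\mathbf u)=\nu\Delta\mathbf u+c^2P\nabla\cdot\sigma+\mathbf f,\qquad
\partial_t\sigma+\Pi\mathcal L_{\mathbf u}\sigma=-\alpha(\sigma-I).\tag{2}
$$

Here $\mathcal L_{\mathbf u}\sigma=\mathbf u\cdot\nabla\sigma-(\nabla\mathbf u)\sigma-\sigma(\nabla\mathbf u)^T$ with $(\nabla\mathbf u)_{ij}=\partial_ju_i$, and $P$ projects on solenoidal fields. The projector $\Pi$ keeps the modes $|\mathbf k|\le K$, as a dealiased spectral code does.

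The forcing is Gaussian and homogeneous. It acts on one shell $|\mathbf k|=k_0\le K/2$, with

$$
\langle f_{\mathbf k,i}(t)f^*_{\mathbf k,j}(t')\rangle=2\varepsilon_fp_{\mathbf k}C_{ij}\,\delta(t-t'),\qquad
C_{ij}=\tfrac12(\delta_{ij}-\hat k_i\hat k_j+ih\epsilon_{ijl}\hat k_l).\tag{3}
$$

The energy input is $\varepsilon_f$, the relative helicity is $h\in[-1,1]$, and the weights $p_{\mathbf k}=p_{-\mathbf k}\ge0$ sum to one. At $t=0$ we take $\sigma=I$ and any fixed velocity field, for example a snapshot of Newtonian turbulence. Particles are released with $\mathbf v=\beta\mathbf u$.

Let $\lambda_1+\dots+\lambda_d$ be the mean logarithmic growth rate of an infinitesimal $d$-dimensional volume of particles up to the time $t_*=\gamma^n$, for any fixed $n>2$. The Lyapunov dimension $D_L$ is given by the Kaplan–Yorke formula, and is zero if $\lambda_1<0$. Define

$$
s=(1-\beta)\tau_N\nu k_0^2,\qquad \Gamma=\frac{\nu k_0^2+\alpha}{2},\qquad R=\frac{\varepsilon_fk_0^2}{\Gamma^3},
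$$

$$
g=1+\frac{R(1-h^2)(3+8s+8s^2)}{384},\qquad \zeta=\frac{Rs^2}{g}.\tag{4}
$$

**Our main result** is that, as $\gamma\to\infty$ with all other parameters fixed,

$$
\gamma^2(\lambda_1,\lambda_2,\lambda_3)\;\longrightarrow\;\frac{\varepsilon_f\,g}{5\nu^2k_0^2}\left(1-\frac{\zeta}{180},\;-\frac{\zeta}{36},\;-1-\frac{\zeta}{20}\right)\tag{5}
$$

in probability. The other three exponents are close to $-1/\tau_S$, so that

$$
D_L\longrightarrow
\begin{cases}
3-\dfrac{5\zeta}{60+3\zeta}, & 0\le\zeta\le30,\\[2mm]
\dfrac45+\dfrac{36}{\zeta}, & 30\le\zeta<180,\\[2mm]
0, & \zeta>180.
\end{cases}\tag{6}
$$

The limit does not depend on $K$. It requires the forcing to be isotropic, in either of two senses.

(a) If $|h|=1$ and the weights average all polynomials of degree at most six in $\hat{\mathbf k}$ as the uniform measure on the sphere does, then (5) is exact.

(b) For any $h$, (5) holds up to a relative error that vanishes when the weights converge weakly to the uniform measure, at fixed $R$, $s$ and $h$.

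An example of (a) is $k_0^2=41$, with total weights $35221/75600$, $8417/30240$ and $4297/16800$ spread evenly over the signed permutations of $(6,2,1)$, $(5,4,0)$ and $(4,4,3)$. By cubic symmetry one only has to check that $\hat k_x^2\hat k_y^2+\hat k_y^2\hat k_z^2+\hat k_z^2\hat k_x^2$ has mean $1/5$ and that $\hat k_x^2\hat k_y^2\hat k_z^2$ has mean $1/105$.

The mechanism is as follows. At large $\gamma$ the forcing excites elastic waves (see [10] for their role in polymeric turbulence), here of speed $c$ and frequency $\omega=ck_0$. The velocity stays of order one, but fluid elements oscillate almost in place and only creep at a speed of order $1/\gamma$. The inertial slip is also of order $1/\gamma$, because $\tau_S$ is. A compressible and an incompressible motion thus compete on equal terms, however small $\tau_S$ becomes.

We now prove (5) in four steps, using the classical ideas of resonant averaging [11] and diffusion approximation [12]. Put $\delta=1/c$. Constants may depend on everything except $\gamma$. We write $A=\tilde O(a)$ if, for all $\eta,M>0$, one has $|A|\le a\delta^{-\eta}$ at all times up to $t_*$, outside an event of probability $O(\delta^M)$. For fields, the bound includes any fixed number of spatial derivatives.

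The first step is to show that the flow stays close to a Gaussian wave field and forgets its past. Define

$$
\mathcal D\mathbf b=\nabla\mathbf b+\nabla\mathbf b^T=-\mathcal L_{\mathbf b}I,\qquad \mathcal K=\Delta^{-1}P\nabla\cdot,\qquad A^\perp=A-\mathcal D\mathcal KA,
$$

so that $\mathcal K\mathcal D\mathbf b=\mathbf b$ for solenoidal $\mathbf b$ of zero mean. Let

$$
Q(\mathbf u,\mathbf b)=\tfrac12\Pi(\mathcal L_{\mathbf u}\mathcal L_{\mathbf b}+\mathcal L_{\mathbf b}\mathcal L_{\mathbf u})I.
$$

We replace $\sigma$ by $\mathbf b=c\mathcal K\sigma$ and a tensor $Y=Y^\perp$, through

$$
\sigma=I+\delta(\mathcal D\mathbf b+S),\qquad S=Y+\tfrac{\delta}{2}Q^\perp(\mathbf b,\mathbf b).
$$

The commutator of $\mathcal L_{\mathbf u}$ and $\mathcal L_{\mathbf b}$ is $\mathcal L_{[\mathbf u,\mathbf b]}$, where $[\mathbf u,\mathbf b]=\mathbf u\cdot\nabla\mathbf b-\mathbf b\cdot\nabla\mathbf u$. Therefore $-\Pi\mathcal L_{\mathbf u}\mathcal D\mathbf b=Q(\mathbf u,\mathbf b)-\frac12\mathcal D\Pi[\mathbf u,\mathbf b]$, and (2) becomes

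$$
\partial_t\mathbf u=c\Delta\mathbf b+\nu\Delta\mathbf u-P\Pi(\mathbf u\cdot\nabla\mathbf u)+\mathbf f,\tag{7}
$$

$$
\partial_t\mathbf b=c\mathbf u-\alpha\mathbf b+\mathbf J-\mathcal K\Pi\mathcal L_{\mathbf u}S,\qquad \mathbf J=\mathcal KQ(\mathbf u,\mathbf b)-\tfrac12\Pi[\mathbf u,\mathbf b],\tag{8}
$$

$$
\partial_tY=-\alpha Y-(\Pi\mathcal L_{\mathbf u}Y)^\perp+\delta\,(\text{polynomial}).\tag{9}
$$

The polynomial has bounded coefficients. The term $Q^\perp(\mathbf u,\mathbf b)$ has dropped out of (9), because it cancels against $\delta\,Q^\perp(c\mathbf u,\mathbf b)$.

For $z=(\mathbf u,\mathbf b,Y)$ this system has the form

$$
\dot z=(cL-D)z+\mathcal N(z,z)+\delta\mathcal R(z)+f,
$$

with $\mathcal N$ symmetric bilinear, $\mathcal R$ polynomial, $D$ the damping, and $Lz=(\Delta\mathbf b,\mathbf u,0)$. The operator $cL$ is skew in the norm $\|\mathbf u\|^2+\|\nabla\mathbf b\|^2+\|Y\|^2$. Its frequencies are $\pm c|\mathbf k|$ on the waves $(\mathbf u,\mathbf b)$ and zero on $Y$. We pass to $\check z=e^{-cLt}z$. The operators then acquire oscillating factors and are written $D_t$ and $\mathcal N_t$, with time averages $\bar D$ and $\bar{\mathcal N}$.

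Most of $\bar{\mathcal N}$ vanishes. Three waves are resonant only if $\pm|\mathbf k|\pm|\mathbf k'|=|\mathbf k+\mathbf k'|$, which forces their wave vectors to be parallel. Take transverse fields that depend on a single coordinate, with a prime denoting its derivative. Then $\mathbf u\cdot\nabla\mathbf u=[\mathbf u,\mathbf b]=0$, and $\mathcal L_{\mathbf u}\mathcal L_{\mathbf b}I=\mathbf u'\otimes\mathbf b'+\mathbf b'\otimes\mathbf u'$ has no divergence. Resonant triads thus have zero coupling, which is the null property of incompressible elasticity [13]. The quadratic term in (9) is nonresonant, since $\mathbf u$ oscillates and $Y$ does not. So $\bar{\mathcal N}$ contains only terms in which a wave and $Y$ feed a wave.

Let $Z=(\mathbf U,\mathbf B,0)$ solve the linear equation $\dot Z=(cL-D)Z+f$ with the same initial data. It is Gaussian, so $|Z|\le N=(\ln c)^{2/3}$ outside an event of probability smaller than any power of $\delta$. Note that $e^{CN}=\tilde O(1)$ for every constant $C$.

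We shall repeatedly use one estimate. Let $\phi$ be an Itô process whose value, drift and noise coefficient are $\tilde O(a)$, and let $\Omega\ne0$ be fixed. Integration by parts and Burkholder's inequality, with the process stopped if its bounds fail, give

$$
\int_{t'}^{t}e^{ic\Omega r}\phi(r)\,dr=\tilde O(\delta a),\qquad 0\le t-t'\le1.\tag{10}
$$

This applies with $a=1$ to any polynomial in $\check Z$.

The linearization about $Z$ has matrix $\mathcal M=-D_t+2\mathcal N_t(\check Z,\cdot)$. Its averaged version $\bar{\mathcal M}=-\bar D+2\bar{\mathcal N}(\check Z,\cdot)$ is triangular. It damps $Y$ at rate $\alpha$ and the waves at rate $(\nu|\mathbf k|^2+\alpha)/2$, and it couples $Y$ to the waves with strength $O(N)$. It therefore contracts the norm $\|\text{waves}\|+CN\|Y\|$ at rate $\alpha/2$, for $C$ large enough.

By (10), the primitive of $\mathcal M-\bar{\mathcal M}$ is $\tilde O(\delta)$ on unit intervals. Integrating by parts in Duhamel's formula, the two propagators over such an interval differ by $\tilde O(\delta)e^{CN}=\tilde O(\delta)$. The propagator of $\mathcal M$ thus obeys

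$$
\|\Phi(t,t')\|=\tilde O(1)\,e^{-\alpha(t-t')/4},\tag{11}
$$

and this remains true if $\mathcal M$ is perturbed by $\tilde O(\delta)$.

The difference $z_1=z-Z$ satisfies

$$
\check z_1(t)=\int_0^t\Phi(t,r)\left[\mathcal N_r(\check Z,\check Z)+\mathcal N_r(\check z_1,\check z_1)+\delta e^{-cLr}\mathcal R(z)\right]dr .
$$

Since $\bar{\mathcal N}(\check Z,\check Z)=0$, the first term is $\tilde O(\delta)$, by (10), (11) and an integration by parts. As long as $|z_1|\le\delta^{2/3}$, the other two are also $\tilde O(\delta)$. That threshold is therefore never reached, and

$$
z=Z+\tilde O(\delta),\qquad Y=\tilde O(\delta),\qquad \partial_tY=\tilde O(\delta).\tag{12}
$$

The difference of two such solutions with the same forcing obeys a linear equation. Its matrix is $\mathcal M+\tilde O(\delta)$, with $\mathcal M$ evaluated on the mean of their linear parts. By (11), after a time $T_m=(\ln c)^2$ the two solutions agree up to any power of $\delta$. In particular, for $t>T_m$ we may take $\mathbf U$ and $\mathbf B$ to be supported on the forced shell.

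The second step is to find the slow motion of the particles. With $\mathbf w=\mathbf v-\beta\mathbf u$ and $\mathbf X=\mathbf x+\tau_S\mathbf w$, Eq. (1) is exactly

$$
\dot{\mathbf X}=\mathbf u(\mathbf X-\tau_S\mathbf w,t),\qquad \tau_S\dot{\mathbf w}=-\mathbf w+(1-\beta)\,\mathbf u(\mathbf X-\tau_S\mathbf w,t).
$$

The particles start on the graph $\mathbf w=0$, which evolves into a graph $\mathbf w=\mathbf W(\mathbf X,t)$. Along trajectories, each spatial derivative of $\mathbf W$ is damped at the rate $1/\tau_S\sim\delta^{-2}$, whereas velocity gradients are $\tilde O(1)$. These derivatives therefore stay $\tilde O(1)$ and the graph never folds. The same damping makes $\mathbf W$ forget its past. It also makes $\mathbf w-\mathbf W$ decay at the rate $1/\tau_S+\tilde O(1)$, which gives the three lowest exponents.

Over a time $\tau_S$ the velocity field changes by $\tilde O(c\tau_S+\tau_S^{1/2})=\tilde O(\delta)$. Hence $\mathbf W=(1-\beta)\mathbf u+\tilde O(\delta)$ for $t>T_m$, and

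$$
\dot{\mathbf X}=\mathbf u-\alpha\delta^2\frac{s}{k_0^2}\,\mathbf u\cdot\nabla\mathbf u+\tilde O(\delta^3),
$$

with all fields now evaluated at $\mathbf X$.

We remove the elastic oscillation by setting $\mathbf y=\mathbf X-\delta\mathbf b(\mathbf X,t)$. Equation (8) gives

$$
\dot{\mathbf y}=\delta\left[\alpha\mathbf b-\mathbf G(\mathbf u,\mathbf b)-\mathbf E+\mathcal K\Pi\mathcal L_{\mathbf u}S\right]-\alpha\delta^2\frac{s}{k_0^2}\,\mathbf u\cdot\nabla\mathbf u+\tilde O(\delta^3),\tag{13}
$$

where

$$
\mathbf G(\mathbf u,\mathbf b)=\mathcal KQ(\mathbf u,\mathbf b)+\tfrac12(\mathbf u\cdot\nabla\mathbf b+\mathbf b\cdot\nabla\mathbf u),\qquad \mathbf E=\tfrac12(1-\Pi)[\mathbf u,\mathbf b].
$$

The form $\mathbf G$ is symmetric, so its contribution is a time derivative at leading order. This expresses the cancellation of the Stokes drift of the waves by their Eulerian mean flow.

Consider a time block starting at $t_0\ge T_m$, of length at most $T=\delta^{-1/4}$, and let $\mathbf F=\int_{t_0}^t\mathbf f\,dt'$. Solving (7) for $\mathbf b$ and (8) for $\mathbf u$ yields

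$$
\mathbf b=\delta\left[\partial_t\Delta^{-1}(\mathbf u-\mathbf F)-\nu\mathbf u+\Delta^{-1}P\Pi(\mathbf u\cdot\nabla\mathbf u)\right],
$$

$$
\mathbf G(\mathbf u,\mathbf b)=\delta\left[\tfrac12\partial_t\mathbf G(\mathbf b,\mathbf b)+\alpha\mathbf G(\mathbf b,\mathbf b)-\mathbf G(\mathbf J,\mathbf b)\right]+\tilde O(\delta^2).
$$

Insert these in (13) and use $\partial_t=d/dt-\dot{\mathbf X}\cdot\nabla$. The result is

$$
\dot{\mathbf y}=\delta^2\frac{d}{dt}\left[\alpha\Delta^{-1}(\mathbf u-\mathbf F)-\tfrac12\mathbf G(\mathbf b,\mathbf b)\right]+\delta^2(\alpha\mathbf A+\boldsymbol\rho)+\tilde O(\delta^3),\tag{14}
$$

with

$$
\mathbf A=-\frac{s}{k_0^2}\mathbf u\cdot\nabla\mathbf u-\mathbf u\cdot\nabla\Delta^{-1}\mathbf u+\Delta^{-1}P\Pi(\mathbf u\cdot\nabla\mathbf u)-\mathbf G(\mathbf b,\mathbf b),
$$

$$
\boldsymbol\rho=\alpha\mathbf u\cdot\nabla\Delta^{-1}\mathbf F-\alpha\nu\mathbf u+\mathbf G(\mathbf J,\mathbf b)+\tfrac12\mathbf u\cdot\nabla\mathbf G(\mathbf b,\mathbf b)+c\mathcal K\Pi\mathcal L_{\mathbf u}S-c\mathbf E .
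$$

We have $\mathbf F=\tilde O(T^{1/2})$. Also $\mathbf E=\tilde O(\delta)$, because $K\ge2k_0$ implies $(1-\Pi)[\mathbf U,\mathbf B]=0$. So $\mathbf A$ and $\boldsymbol\rho$ are at most $\tilde O(T^{1/2})$. Integrating (14), and differentiating it with respect to the starting point, shows that $\mathbf X(t)=\mathbf y(t_0)+\tilde O(\delta)$ throughout the block, derivatives included. We may therefore evaluate the integrated terms at the fixed point $\mathbf y(t_0)$, at a cost $\tilde O(\delta^3T^{3/2})$.

At a fixed point $\boldsymbol\rho$ averages out. By (12), its first five terms reduce to expressions linear or cubic in $Z$, with the slow factors $\mathbf F$ or $cY$ in two of the linear ones. Their frequencies are odd multiples of $\omega$, so (10) applies.

The last term needs more care. Up to $\tilde O(\delta^2)$, $\mathbf E$ is a sum of products of a forced mode of $Z$ with a wave mode of $z_1$ having $|\mathbf k'|>k_0$. The two frequencies differ, so we integrate by parts and gain a factor $\delta$. All the resulting terms are $\tilde O(\delta^2)$, except the one arising from $d\check z_1/dt=\mathcal N_t(\check Z,\check Z)+\tilde O(\delta)$. That term is cubic in $Z$ and gains a second factor $\delta$ from (10). Altogether, $\int\boldsymbol\rho\,dt=\tilde O(\delta T^{3/2})$.

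In $\mathbf A$ we can replace $z$ by $Z$. Both $\mathbf U\cdot\nabla\mathbf U$ and $k_0^2\mathbf B\cdot\nabla\mathbf B$ equal

$$
\mathbf m=\tfrac12\left(\mathbf U\cdot\nabla\mathbf U+k_0^2\,\mathbf B\cdot\nabla\mathbf B\right)
$$

up to terms oscillating at $2\omega$, which (10) removes. With $H=\nabla\mathbf B$,

$$
\mathcal L_{\mathbf B}^2I=-\mathbf B\cdot\nabla(H+H^T)+H^2+(H^T)^2+2HH^T .
$$

Its divergence is $\Delta(\mathbf B\cdot\nabla\mathbf B)-2\mathbf B\cdot\nabla\Delta\mathbf B$, which on the shell equals $(\Delta+2k_0^2)(\mathbf B\cdot\nabla\mathbf B)$. The slow part of $\mathbf G(\mathbf B,\mathbf B)$ is then $k_0^{-2}[\mathbf m+(1+2k_0^2\Delta^{-1})P\mathbf m]$. Since $\alpha\delta^2=1/(\nu\gamma)$, the map of $\mathbf y$ over the block is $\mathbf y\mapsto\mathbf y+\boldsymbol\psi(\mathbf y)$, where

$$
\boldsymbol\psi=\frac{1}{\gamma\nu k_0^2}\int\mathbf V\,dt+\tilde O(\delta^2),\qquad
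\mathbf V=\mathbf f-(1+k_0^2\Delta^{-1})P\mathbf m-s\,\mathbf m.\tag{15}
$$

The three terms of $\mathbf V$ are the creep driven by the forcing, the creep driven by the waves, and the inertial slip. Only the last is compressible.

The third step is to compute the statistics of $\mathbf V$. Introduce

$$
\mathbf a_1=\mathbf U\cos\omega t+k_0\mathbf B\sin\omega t,\qquad \mathbf a_2=\mathbf U\sin\omega t-k_0\mathbf B\cos\omega t,
$$

so that $\mathbf m=\frac12\sum_j\mathbf a_j\cdot\nabla\mathbf a_j$. These Gaussian fields are driven by $\mathbf f\cos\omega t$ and $\mathbf f\sin\omega t$, and their averaged damping rate is $\Gamma$. As $c\to\infty$ they become independent, each with covariance $(\varepsilon_f/2\Gamma)p_{\mathbf k}C\,e^{-\Gamma|t-t'|}$. Their correlations decay exponentially, uniformly in $c$. The field $\mathbf m$ has zero mean and is uncorrelated with $\mathbf f$.

Two forced modes with amplitudes $\mathbf a$ and $\mathbf a'$ contribute to $\mathbf m$ at $\mathbf q=\mathbf k+\mathbf k'$ through

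$$
\mathbf M=i\left[(\mathbf a\cdot\mathbf q)\mathbf a'+(\mathbf a'\cdot\mathbf q)\mathbf a\right].
$$

By Wick's theorem, the time-integrated spectrum of $\mathbf m$ gives each ordered pair the weight $(\varepsilon_f^2/16\Gamma^3)\,p_{\mathbf k}p_{\mathbf k'}\langle\mathbf M\mathbf M^\dagger\rangle$. In this average $\mathbf a$ and $\mathbf a'$ are independent, with covariances $C(\mathbf k)$ and $C(\mathbf k')$.

Choose axes with $\hat{\mathbf k},\hat{\mathbf k}'=(\pm\sin\varphi,0,\cos\varphi)$, and put $\xi=\cos^2\varphi=q^2/4k_0^2$. Write $\mathbf a=\mu(\cos\varphi,0,-\sin\varphi)+\kappa\hat{\mathbf y}$ and $\mathbf a'=\mu'(\cos\varphi,0,\sin\varphi)+\kappa'\hat{\mathbf y}$. Then

$$
\mathbf M=iq\sin\varphi\left[-2\mu\mu'\sin\varphi\;\hat{\mathbf q}+(\mu'\kappa-\mu\kappa')\,\hat{\mathbf y}\right].
$$

For both modes $\langle|\mu|^2\rangle=\langle|\kappa|^2\rangle=\frac12$ and $\langle\mu\kappa^*\rangle=ih/2$. The longitudinal and transverse parts of $\mathbf M$ are thus uncorrelated, and

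$$
\langle|M_\parallel|^2\rangle=q^2(1-\xi)^2,\qquad \langle|M_\perp|^2\rangle=\tfrac12q^2(1-\xi)(1-h^2).
$$

In $\mathbf V$ they are multiplied by $-s$ and by $-(1+s-1/4\xi)$ respectively.

Let $\mathcal C_{ijkl}$ be the limit of the covariance of $\int\partial_jV_i\,dt$ and $\int\partial_lV_k\,dt$, divided by $T$. It is a sum over single modes and pairs of modes. In case (a), $M_\perp=0$ and the summands are polynomials of degree at most six in each direction, so the sums equal uniform averages. In case (b), the summands are bounded and almost everywhere continuous, so the sums converge to uniform averages. Under the uniform measure $\xi$ is uniform on $[0,1]$. The potential and solenoidal parts of $\mathcal C_{ijij}$ are therefore

$$
\Sigma_\parallel=\varepsilon_fk_0^2Rs^2\int_0^1\xi^2(1-\xi)^2d\xi=\frac{\varepsilon_fk_0^2\,g\,\zeta}{30},
$$

$$
\Sigma_\perp=\varepsilon_fk_0^2\left[2+\frac{R(1-h^2)}{2}\int_0^1\xi^2(1-\xi)\Big(1+s-\frac1{4\xi}\Big)^2d\xi\right]=2\varepsilon_fk_0^2\,g .\tag{16}
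$$

Isotropy and the symmetry in $j,l$ then fix the whole tensor:

$$
\mathcal C_{ijkl}=\frac{2\Sigma_\perp+\Sigma_\parallel}{15}\,\delta_{ik}\delta_{jl}+\frac{2\Sigma_\parallel-\Sigma_\perp}{30}\,(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}).\tag{17}
$$

The fourth step is to add up the blocks. The first $2T_m$ units of time change the logarithm of a volume by $\tilde O(1)$. So do the last incomplete block and the changes of coordinates between $\mathbf x$ and $\mathbf y$. These contributions are negligible, because $\delta^4t_*$ is a positive power of $c$. Divide the remaining time into blocks $[t_j,t_j+T]$ with maps $\boldsymbol\psi_j$. The integral in (15) is a centred polynomial of degree two in a Gaussian process, with variance $O(T)$. Hence $\boldsymbol\psi_j=\tilde O(\delta^2T^{1/2})$.

Let $\mathcal F_j$ be the history up to $t_j-T_m$. Restart the fluid and $\mathbf W$ from rest at that time. By the loss of memory, this changes $\boldsymbol\psi_j$ by less than any power of $\delta$. Set the restarted map to zero on the exceptional event where its bound fails. The new $\boldsymbol\psi_j$ is independent of $\mathcal F_j$ and statistically homogeneous, so $\langle\nabla\boldsymbol\psi_j\rangle=0$ *exactly*. This is why the remainder in (15) cannot produce a mean stretching at first order.

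Let $\mathcal P$ project on the $d$-plane of the volume element, and let $\Theta=\nabla\boldsymbol\psi_j$. The logarithm of the volume increases during the block by

$$
\operatorname{tr}\mathcal P\Theta+\tfrac12\operatorname{tr}\mathcal P\Theta^T(1-\mathcal P)\Theta-\tfrac12\operatorname{tr}(\mathcal P\Theta)^2+O(|\Theta|^3).\tag{18}
$$

By (15), the position and the plane change by $\tilde O(\delta^2)$ between $t_j-T_m$ and $t_j$. Replacing them by their earlier values, which belong to $\mathcal F_j$, alters (18) by $\tilde O(\delta^4T^{1/2})=o(\delta^4T)$. The cubic term is also $o(\delta^4T)$. With (17), the conditional mean of (18) is then $T(\gamma\nu k_0^2)^{-2}[\Lambda_d+o(1)]$, where

$$
\Lambda_d=\frac{d}{60}\left[(9-3d)\Sigma_\perp+(2-4d)\Sigma_\parallel\right].\tag{19}
$$

This is the known expression for an isotropic white-in-time flow [14,15]. It does not depend on the position or on the plane, so no ergodic hypothesis is needed. In case (b), the error in (19) is bounded by a constant times the deviation of $\mathcal C$ from (17).

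Once their conditional means are subtracted, increments from non-adjacent blocks are orthogonal. Their sum, divided by $t_*$, has standard deviation $\tilde O(\delta^2t_*^{-1/2})$, which is $o(\delta^4)$ because $n>2$. Thus $(\gamma\nu k_0^2)^2(\lambda_1+\dots+\lambda_d)\to\Lambda_d$ in probability. Substituting (16) into (19) gives (5), and (6) follows. This completes the proof.

We can now examine the Stokes number $\mathrm{St}=\tau_S\lambda_1^0$ of [3], where $\lambda_1^0$ is the first exponent of tracers. Setting $s=0$ in (5) gives

$$
\mathrm{St}\simeq\frac{\tau_N\varepsilon_f}{5\nu^2k_0^2\,\gamma^3}\left[1+\frac{R(1-h^2)}{128}\right].
$$

This tends to zero, while the dimension deficit tends to a positive limit for every particle with $\beta\neq1$ and $\tau_N>0$. For $|h|=1$, neither the limiting tracer exponents nor $\mathrm{St}$ depend on $\tau_p$, whereas

$$
\zeta=\frac{8(1-\beta)^2\,\mathrm{St}_\eta^2}{\left[1+2/(\nu k_0^2\tau_p)\right]^3},\qquad \mathrm{St}_\eta=\tau_N\sqrt{\varepsilon_f/\nu}.\tag{20}
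$$

Here $\mathrm{St}_\eta$ is the Kolmogorov Stokes number of the particle in the pure solvent.

Take any particle with $|1-\beta|\,\mathrm{St}_\eta>\sqrt{45/2}\approx4.74$. As $\tau_p$ increases from zero, $\zeta$ increases from zero to beyond 180. The dimension falls continuously from 3 to 1, and then $\lambda_1$ changes sign, which is the path-coalescence transition [16]. Any Newtonian dimension strictly between 0 and 3 can therefore be both raised and lowered by the choice of polymer. For comparison, the lowest values reported in [3] are about 2.5 for heavy particles and 1.26 for bubbles. All of this happens at asymptotically equal values of $\mathrm{St}$, so the stretching rates of tracers do not determine clustering.

For $|h|<1$, Eq. (4) also separates light from heavy particles. The slip interferes with the wave-driven creep through the term $8s$ in $g$. At equal $|s|$, light particles ($s<0$) have the larger $\zeta$ and cluster more. Without helicity, $\zeta<48$ for heavy particles and $\zeta<144$ for light ones. The limiting dimension then exceeds $31/20$ and $21/20$ respectively, and coalescence is impossible. A sphere of radius $a$ and density $\rho_p$ in a fluid of density $\rho_f$ has $s=\frac29(\rho_p/\rho_f-1)(ak_0)^2$. For small particles of moderate density, strong clustering in this regime thus requires nearly pure helicity.

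In conclusion, we have derived the Lyapunov spectrum and dimension of inertial particles from the nonlinear Oldroyd-B equations in the limit of high concentration. The two-sided control observed in [3] extends there from uniform filling to coalescence, and it is governed by $\zeta$ rather than by $\mathrm{St}$. The result has definite limits. The flow at large $\gamma$ consists of elastic waves rather than a Kolmogorov cascade, so (6) neither predicts nor contradicts the curves simulated in [3] at finite concentration. The forcing acts on a single shell, and the drag law is that of Eq. (1). The estimates hold for every fixed cutoff and for observation times $\gamma^n$ with arbitrary $n>2$, but we have not shown them to be uniform in the cutoff. Equations (6) and (20) have no adjustable constants and can be tested directly in spectral simulations.
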